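\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\B{{\mathcal B}}
\def\P{{\mathbf P}}
\def\H{{\mathbf H}}
\def\E{{\mathbf E}}
\def\I{{\mathbf I}}
\def\eps{\varepsilon}
\DeclareMathOperator{\complexity}{complex}

\begin{document}

\title{The probabilistic regularity lemma in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao's probabilistic form of Szemer\'edi's regularity lemma approximates a random variable at a coarse scale and at a fine scale. It is usually proved by two nested iterations. In this note we obtain it, in full generality, from one extremal choice: a longest list of events whose energy never falls below a schedule fixed in advance. The two estimates in the lemma are then two cases of a single inequality. We also treat the graph-theoretic and entropy versions.
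\end{abstract}

\maketitle

\section{Introduction}

The regularity lemma of Szemer\'edi \cite{szemeredi} divides the vertices of a large graph into boundedly many classes, in such a way that the edges between most pairs of classes look random. Tao \cite{tao} recast it as a statement about a square-integrable random variable $X$, and strengthened it along the way. His theorem (Theorem \ref{main} below) gives two approximations to $X$ by conditional expectations. The coarse one has complexity at most some bounded number $M$. The fine one lies within $\eps$ of the coarse one, and is accurate to within $1/F(M)$, where $F$ is any prescribed growth function. This freedom in $F$, which also appears in the strong regularity lemma of Alon, Fischer, Krivelevich and Szegedy \cite{afks}, is what permits the extension to hypergraphs in \cite{tao-hyper}.

The proofs of this theorem that we know of have two layers. In \cite{tao} they are the inner and outer loops of an algorithm. In the shorter account in \cite[\S 3]{tao-focs}, one iteration proves a weak regularity lemma of Frieze--Kannan type \cite{fk}; that lemma is itself iterated with increasing accuracy, and the pigeonhole principle selects two consecutive outputs. The martingale proof of Dodos, Kanellopoulos and Karageorgos \cite{dkk}, which also covers $L^p$, has the same two layers, as does the recent derivation by Carenini and Franchi \cite[Appendix B]{cf}. Spectral proofs of graph regularity and their relatives \cite{szegedy}, \cite{bv} are closer to ours in that they use a single sequence, but they first construct a greedy decomposition and then search it, by the pigeonhole principle, for a long block of small mass. Extremal choices have been used in place of one layer of iteration by Lov\'asz and Szegedy \cite{ls}, by Tao \cite[\S 4]{tao}, and by Pascadi \cite[\S 3]{pascadi}, who remarks that a strong lemma would need a further layer.\footnote{For graphs there are also proofs by compactness \cite{ls} and by random sampling \cite{ishigami}. These use the product structure of the sample space, which Theorem \ref{main} does not assume.}

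The purpose of this note is to show that one layer suffices. Our proof uses no weak regularity lemma, no greedy selection and no pigeonhole principle, and it appeals to the boundedness of the energy for only one selection.

Here is the idea. Suppose that we reveal information one step at a time, and let $e_j$ be the energy after $j$ steps, that is, the squared norm of the resulting conditional expectation of $X$. We need a time $n$ at which no further step can gain much energy, and a much earlier time $M$ such that little energy was gained between $M$ and $n$. The usual arguments arrange these two properties separately, by imposing conditions on \emph{increments} of the energy. We impose a condition on the energy itself. Fix a function $\phi$ which tends to infinity very slowly, and go on for as long as possible subject to $e_j\ge\phi(j)$. As the energy is at most $1$, there is a last time $n$. Whatever step is tried next, we have $e_{n+1}<\phi(n+1)$, and therefore
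$$ e_{n+1}-e_j<\phi(n+1)-\phi(j)\qquad\text{for every } j\le n. $$
Thus one failure controls the entire past. The case $j=n$ is the first property we wanted, and the case $j=M$ is the second.

The energy and its use through Pythagoras' theorem and the Cauchy--Schwarz inequality are taken from \cite{tao}, and in combinatorial form go back to \cite{szemeredi}. The observation about first crossings is a classical one, familiar from the rising sun lemma of Riesz \cite{riesz}. What we have not found in the literature is its use to produce both approximations at once. The complete proof is in Section \ref{sec-proof}, and does not depend on the graph-theoretic material of Section \ref{sec-statement}.

\section{The probabilistic statement}\label{sec-statement}

We start with the version for graphs, in the bipartite form used in \cite{tao}. Subscripts in the $O()$ notation list the parameters on which the implied constant may depend.

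\begin{definition}
Let $V_1,V_2$ be finite non-empty sets and $E\subseteq V_1\times V_2$. The bipartite graph $(V_1,V_2,E)$ is \emph{$\delta$-regular} if for all $A_1\subseteq V_1$ and $A_2\subseteq V_2$,
$$ \left|\,|E\cap(A_1\times A_2)|-\frac{|E|}{|V_1||V_2|}|A_1||A_2|\,\right|\le\delta|V_1||V_2|. $$
\end{definition}

\begin{theorem}[Regularity lemma for graphs]\label{graph}
Let $0<\eps\le1$, and let $(V_1,V_2,E)$ be a bipartite graph with $|V_1|,|V_2|$ sufficiently large in terms of $\eps$. Then for some $J=O_\eps(1)$ there are partitions $V_i=V_{i,0}\cup V_{i,1}\cup\dots\cup V_{i,J}$, $i=1,2$, such that
\begin{itemize}
\item $|V_{i,0}|\le2\eps|V_i|$ and $|V_{i,1}|=\dots=|V_{i,J}|$ for $i=1,2$;
\item all but at most $\eps J^2$ of the pairs $(V_{1,a},V_{2,b})$ with $1\le a,b\le J$ induce $O(\eps)$-regular graphs.
\end{itemize}
\end{theorem}

Now let $(\Omega,\B_{\max},\P)$ be a probability space, and write $\|X\|:=\E(|X|^2)^{1/2}$. For a $\sigma$-algebra $\B\subseteq\B_{\max}$, the conditional expectation $\E(X|\B)$ is the orthogonal projection of $X\in L^2(\B_{\max})$ to $L^2(\B)$. We write $\bigvee_i\B_i$ for the $\sigma$-algebra generated by a family $(\B_i)$.

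\begin{definition}
For a finite $\sigma$-algebra $\B$, we let $\complexity(\B)$ denote the minimum size of a set of events generating $\B$.
\end{definition}

The main theorem is \cite[Theorem 2.11]{tao}.

\begin{theorem}[Probabilistic regularity lemma]\label{main}
Let $(\B_{i,\max})_{i\in I}$ be a finite family of sub-$\sigma$-algebras of $\B_{\max}$, and let $X\in L^2(\B_{\max})$ satisfy $\|X\|\le1$. Let $\eps>0$, $m\ge0$, and let $F:(0,\infty)\to(0,\infty)$ be any function. Then there are a positive integer $M$ and finite $\sigma$-algebras $\B_i\subseteq\B'_i\subseteq\B_{i,\max}$, $i\in I$, with the following properties.
\begin{itemize}
\item (Size) $m\le M=O_{\eps,F,m}(1)$.
\item (Complexity) $\complexity(\B_i)\le M$ for each $i\in I$.
\item (Closeness)
\begin{equation}\label{close}
\Bigl\|\E\Bigl(X\Big|\bigvee_{i\in I}\B'_i\Bigr)-\E\Bigl(X\Big|\bigvee_{i\in I}\B_i\Bigr)\Bigr\|\le\eps.
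\end{equation}
\item (Accuracy) Whenever $A_i\in\B_{i,\max}$ for each $i\in I$,
\begin{equation}\label{accurate}
\Bigl|\E\Bigl(\Bigl(X-\E\Bigl(X\Big|\bigvee_{i\in I}\B'_i\Bigr)\Bigr)\prod_{i\in I}1_{A_i}\Bigr)\Bigr|\le\frac1{F(M)}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
As in \cite{tao}, the bound on $M$ does not depend on $|I|$, the space may be infinite, and no independence is assumed. The function $F$ is taken to be increasing in \cite{tao}, but we shall not need this.
\end{remark}

Before proving Theorem \ref{main}, we recall how it implies Theorem \ref{graph}. This deduction is Tao's, and is included only for completeness.

\begin{proof}[Proof of Theorem \ref{graph} from Theorem \ref{main}]
Give $\Omega:=V_1\times V_2$ the uniform measure, and let $\B_{i,\max}$ be generated by the $i$th coordinate. Apply Theorem \ref{main} to $X:=1_E$, with $m:=0$, with $F(t):=4^t/\eps^3$, and with $\eps^{3/2}$ in place of $\eps$. Let $f$ and $f'$ be the coarse and fine conditional expectations. Put $J:=\lceil2^M/\eps\rceil=O_\eps(1)$, so that $2^M\le\eps J\le2^{M+1}$. We may assume that $|V_i|\ge2J/\eps$.

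The algebra $\B_i$ divides $V_i$ into at most $2^M$ atoms. Cut from each atom as many disjoint blocks as possible of size
$$ s_i:=\left\lfloor\frac{|V_i|}{(1+\eps)J}\right\rfloor\ge\frac{|V_i|}{4J}. $$
This gives at least $|V_i|/s_i-2^M\ge J$ blocks. Keep $J$ of them as $V_{i,1},\dots,V_{i,J}$. The remaining set $V_{i,0}$ has size $|V_i|-Js_i\le\eps|V_i|+J\le2\eps|V_i|$.

Each cell $R=V_{1,a}\times V_{2,b}$ with $a,b\ge1$ has $\P(R)\ge1/(16J^2)$, and $f$ takes a constant value $d_R$ on it. Since $\|f'-f\|^2\le\eps^3$, all but at most $\eps J^2$ cells satisfy $\|(f'-f)1_R\|\le\eps/J$. For such a cell and any product set $S\subseteq R$, \eqref{accurate} and the Cauchy--Schwarz inequality give
$$ |\P(E\cap S)-d_R\P(S)|\le\frac1{F(M)}+\frac\eps J\,\P(R)^{1/2}=O(\eps\P(R)), $$
because $1/F(M)\le4\eps/J^2$. The case $S=R$ shows that the density of $E$ in $R$ is $d_R+O(\eps)$, so the graph induced on $R$ is $O(\eps)$-regular.
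\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

Define integers $M_0<M_1<\cdots$ by
$$ M_0:=\lfloor m\rfloor+1,\qquad M_{k+1}:=M_k+\lceil\eps^2F(M_k)^2\rceil. $$
Let $\phi$ vanish on $[0,M_0]$ and increase linearly from $k\eps^2$ to $(k+1)\eps^2$ on each interval $[M_k,M_{k+1}]$. Its slope on that interval is at most $1/F(M_k)^2$.

A \emph{test} is a tuple $A=(A_i)_{i\in I}$ with $A_i\in\B_{i,\max}$. Given a list of tests $A^1,\dots,A^n$ and $0\le j\le n$, let $\B_i^j$ be the $\sigma$-algebra generated by $A_i^1,\dots,A_i^j$, and put $X_j:=\E(X|\bigvee_i\B_i^j)$. Say that the list is \emph{on schedule} if
$$ \|X_j\|^2\ge\phi(j)\qquad\text{for all }0\le j\le n. $$
Every list of length $M_0$ is on schedule. On the other hand, the length $n$ of a list on schedule is bounded, since $\phi(n)\le\|X_n\|^2\le1$.

\emph{Choose a longest list on schedule.} Let $n$ be its length, define $k$ by $M_k\le n<M_{k+1}$, and set
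$$ M:=M_k,\qquad\B_i:=\B_i^M,\qquad\B'_i:=\B_i^n. $$
Then $\complexity(\B_i)\le M$. Also $k\eps^2\le\phi(n)\le1$, so $m\le M\le M_{\lfloor1/\eps^2\rfloor}$.

Append an arbitrary test $A$ to the list. The longer list is not on schedule, so $\|X_{n+1}\|^2<\phi(n+1)$. By Pythagoras' theorem,
\begin{equation}\label{key}
\|X_{n+1}-X_j\|^2=\|X_{n+1}\|^2-\|X_j\|^2<\phi(n+1)-\phi(j)\qquad(0\le j\le n).
\end{equation}

Take $j=M$, and $A_i=\Omega$ for all $i$. Then $X_{n+1}=X_n$, and the right-hand side of \eqref{key} is at most $\phi(M_{k+1})-\phi(M_k)=\eps^2$. This is \eqref{close}.

Take $j=n$, and $A$ arbitrary. The right-hand side of \eqref{key} is now at most $1/F(M)^2$. The function $g:=\prod_i1_{A_i}$ is measurable with respect to $\bigvee_i\B_i^{n+1}$ and has $\|g\|\le1$, so
$$ |\E((X-X_n)g)|=|\E((X_{n+1}-X_n)g)|\le\|X_{n+1}-X_n\|\le\frac1{F(M)}. $$
This is \eqref{accurate}, and the theorem is proved. \qed

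\begin{remark}
The coarse algebras play no part in the selection, and are simply read off afterwards. Individual tests in the list are not required to gain any energy. The recursion for $M_k$ is purely numerical and does not involve $X$. It records the final bound, which is of the same type as in \cite{tao} and \cite{tao-focs}. For the exponential $F$ used in Theorem \ref{graph} this bound is a tower, as it must be by the examples of Gowers \cite{gowers}.
\end{remark}

\begin{remark}
The derivation of \eqref{key} works for any schedule with $\phi(0)=0$ and $\phi(j)\to\infty$. The linear schedule $\phi(j)=\delta^2j$ gives $n\le1/\delta^2$ and accuracy $\delta$, which is the weak regularity lemma of \cite{fk}. From this point of view the weak and strong lemmas have the same proof, and differ only in the shape of $\phi$. The proof also applies unchanged when $X$ takes values in a Euclidean space.
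\end{remark}

\section{The entropy version}

Tao also gives an information-theoretic analogue \cite[Lemma 4.3]{tao} of Theorem \ref{main}. This too can be proved by an extremal choice. The saving is smaller here, since the proof in \cite{tao} already replaces the inner loop by an optimization, from which we borrow the idea of trading entropy against information at a fixed rate.

All random variables in this section take finitely many values. We write $\H$ for Shannon entropy in bits and $\I$ for mutual information, and use the standard facts
\begin{gather*}
0\le\I(Y:Z)\le\H(Y),\qquad\H(Z)\le\H(Z,W)\le\H(Z)+\H(W),\\
\I(Y:W|Z)=\I(Y:Z,W)-\I(Y:Z)\ge0.
\end{gather*}
For pairs $Z=(Z_1,Z_2)$ and $W=(W_1,W_2)$, the notation $Z\mapsto W$ means that $W_i$ is a function of $Z_i$ for $i=1,2$.

\begin{theorem}[Entropy regularity lemma]\label{entropy}
Let $X=(X_1,X_2)$ and $Y$ be random variables with $\H(Y)\le m$. Let $\eps>0$, and let $F:[0,\infty)\to(0,\infty)$ be bounded on bounded intervals. Then there are pairs $Z,Z'$ with $X\mapsto Z'\mapsto Z$ such that
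\begin{itemize}
\item (Size) $\H(Z)\le\H(Z')=O_{F,\eps,m}(1)$;
\item (Closeness) $\I(Y:Z'|Z)\le\eps$;
\item (Accuracy) $\I(Y:W|Z')\le\H(W)/F(\H(Z))$ whenever $X\mapsto W$.
\end{itemize}
\end{theorem}

\begin{proof}
Replacing $F(t)$ by $\sup_{[0,t]}F$, we may assume that $F$ is non-decreasing. Put $h_0:=0$ and $h_{k+1}:=h_k+mF(h_k)$. Call a triple $(k,Z,Z')$, with $k\ge0$ an integer and $X\mapsto Z'\mapsto Z$, \emph{admissible} if
$$ \H(Z)\le h_k,\qquad\I(Y:Z)\ge k\eps,\qquad\H(Z')\le h_k+F(h_k)\,\I(Y:Z'). $$
The triple with $k=0$ and $Z,Z'$ constant is admissible. Every admissible triple has $k\le m/\eps$, so there are only finitely many up to relabelling of values. Choose one for which $(k,\I(Y:Z'))$ is lexicographically largest.

The third condition gives $\H(Z')\le h_{k+1}$, which is the size bound. Hence $(k+1,Z',Z')$ meets the first and third conditions, and so must fail the second. Thus $\I(Y:Z')<(k+1)\eps\le\I(Y:Z)+\eps$, which is closeness.

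Finally, suppose that $X\mapsto W$ and $\I(Y:W|Z')>\H(W)/F(h_k)$. The pair $Z''$ given by $Z''_i:=(Z'_i,W_i)$ then has $\I(Y:Z'')>\I(Y:Z')$ and
$$ \H(Z'')\le\H(Z')+F(h_k)\,\I(Y:W|Z')\le h_k+F(h_k)\,\I(Y:Z''). $$
So $(k,Z,Z'')$ is admissible, contrary to our choice. Since $F(h_k)\ge F(\H(Z))$, accuracy follows.
\end{proof}

\begin{remark}
The statement in \cite{tao} places no condition on $F$. Ours holds for every increasing $F$, and it cannot simply be dropped, as the following example shows.

For a prime $p$, let $X_1$ be uniform on $\{1,\dots,p\}$, let $X_2$ be constant, and let $Y$ be Boolean with $\P(Y=1|X_1=x)=x/p$. Take $m=1$ and $\eps=1/16$. Let $S_p$ be the set of entropies of non-constant functions of $X_1$. If such a function has fibres of sizes $a_j<p$, its entropy $h>0$ satisfies $2^{ph}=p^p/\prod_ja_j^{a_j}$. By unique factorization the sets $S_p$ are therefore disjoint. Let $c_p$ be the least value of $\I(Y:X_1|U)$ over non-injective functions $U$ of $X_1$. This is positive, because the numbers $x/p$ are distinct. Choose $F$ with $F(0)=16$ and $F=2(\log_2p)/c_p$ on $S_p$ for every $p$.

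Suppose that $Z,Z'$ satisfy closeness and accuracy. The bit $W_1:=1_{X_1>p/2}$ has $\I(Y:W_1)\to\frac34\log_23-1>\frac18$ as $p\to\infty$. If $p$ is large and $Z$ is constant, closeness gives $\I(Y:W_1|Z')>1/16\ge\H(W_1)/F(0)$, contradicting accuracy. So $\H(Z)\in S_p$, and accuracy with $W=X$ forces $Z'_1$ to be an injective function of $X_1$. Hence $\H(Z')=\log_2p$, which is unbounded.
\end{remark}

\end{document}
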